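\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Char}{char}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\QG}{\mathcal{G}}
\newcommand{\de}{\delta}

\begin{document}
\title{A short proof of the degree bounds for invariants of quivers of dimension $(2,\ldots,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopatin's bounds on the degrees of indecomposable invariants of quivers of dimension $(2,\ldots,2)$, and his statements on their sharpness, are given a short proof in every characteristic. The upper bounds come from the Cayley--Hamilton identity and a reordering of a closed path at one vertex. Sharpness is checked by substituting explicit matrices. No description of the ideal of relations is needed.
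\end{abstract}

\section{Introduction}\label{section_intro}

Throughout, $K$ is an infinite field of any characteristic and $E$ is the identity $2\times2$ matrix.

Let $\Q$ be a {\it quiver}, that is, a finite directed graph, possibly with loops and parallel arrows. An arrow $a$ goes from its tail $a''$ to its head $a'$. A {\it path} of degree $s$ is a word $a=a_1\cdots a_s$ in the arrows with $a_i'=a_{i+1}''$ for $i<s$. Paths are non-empty unless we say otherwise. The path is {\it closed} at $v$ if $a_1''=a_s'=v$. Its {\it rotations} are then the paths $a_i\cdots a_sa_1\cdots a_{i-1}$, and it is {\it primitive} if $a_1'',\ldots,a_s''$ are distinct. We write $m(\Q)$ for the largest degree of a primitive closed path. The number of occurrences of an arrow $b$ in a path $a$ is $\deg_b(a)$, and the vector of these numbers is the {\it multidegree} $\mdeg(a)$.

Attach a generic $2\times2$ matrix $X_a$ to each arrow $a$. The product of copies of $GL_2(K)$, one for each vertex, acts by $X_a\mapsto g_{a'}X_ag_{a''}^{-1}$. The polynomials in the matrix entries that are fixed by this action form the algebra of invariants $I(\Q)=I(\Q,(2,\ldots,2))$. For a path $a=a_1\cdots a_s$ put $X_a=X_{a_s}\cdots X_{a_1}$. For a closed path put $\tr(a)=\tr(X_a)$ and $\det(a)=\det(X_a)$; rotations do not change these invariants. The one result of invariant theory that we use is the description of generators due to Donkin~\cite{Donkin}, and in characteristic zero to Le Bruyn and Procesi~\cite{LP}.

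\begin{theo}[Donkin]\label{theo_Donkin}
The $K$-algebra $I(\Q)$ is generated by $\tr(a)$ and $\det(a)$, where $a$ runs over all closed paths in $\Q$.
\end{theo}

We call these elements the {\it generators}. Let $I(\Q)^+$ be the ideal of invariants without constant term, and write $f\equiv g$ if $f-g\in(I(\Q)^+)^2$. An invariant $f$ is {\it decomposable} if $f\equiv0$. Denote by $D(\Q)$ the highest degree in a minimal homogeneous generating system of $I(\Q)$. The generators span $I(\Q)^+/(I(\Q)^+)^2$, so $D(\Q)$ is the highest degree of an indecomposable generator.

Let $\Q(n,d,m)$ be the set of quivers with $n$ vertices, $d$ arrows and $m(\Q)=m$ that are {\it strongly connected}, i.e., have a closed path through all vertices. This set is empty unless
\begin{equation}\label{eq_nm}
n=m=1\quad\text{or}\quad 2\leq m\leq n,
\end{equation}
so we assume~\eqref{eq_nm} from now on. Put $D(n,d,m)=\max\{D(\Q)\mid \Q\in\Q(n,d,m)\}$. Our purpose is to prove the main theorem of~\cite{LopatinI}.

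\begin{theo}[Lopatin]\label{theo_main}
Let $d\geq2$ and $\Q\in\Q(n,d,m)$.
\begin{enumerate}
\item[1)] For $\Char(K)=2$ we have $D(\Q)\leq md$, and $D(n,d,m)/(md)\to1$ as $d\to\infty$ with $n,m$ fixed.
\item[2)] For $\Char(K)\neq2$ we have $D(\Q)\leq 3n$, and $D(n,d,m)=3n$ whenever $d\geq3n$.
\end{enumerate}
\end{theo}

The proof in~\cite{LopatinI} has two substantial parts, and we dispense with both.

The first is a combinatorial criterion for decomposability of a trace \cite[Lemma~1.2]{LopatinI}. It is deduced from Zubkov's description~\cite{Zubkov} of all relations between the generators. The upper bounds need only the easy direction of this criterion, which follows from the Cayley--Hamilton identity. For sharpness we replace the hard direction by evaluation at explicit matrices.

The second is an analysis of closed paths in quivers with two and three vertices, which is transferred to general quivers by restriction \cite[Lemmas~6.3--6.6, 6.8, 6.9]{LopatinI}. It serves to extend a repeated subpath by one more arrow, and it assumes only that this arrow occurs twice. In the application, however, the arrow occurs at least three times. We observe that with the third occurrence a single reordering at a single vertex is enough (Lemma~\ref{lemma_key}).

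The outline of the argument for the upper bounds remains Lopatin's. In particular, the statement of Lemma~\ref{lemma_key}, the plan of growing a repeated subpath, and the subtraction of primitive closed paths from the multidegree all appear in the proof of \cite[Lemma~6.10]{LopatinI}. Our extremal quivers are variants of those in \cite[Lemma~7.2]{LopatinI}.

Section~\ref{section_known} reviews related work and is not used in the proofs. Section~\ref{section_relations} derives the relations that we need. The upper bounds of Theorem~\ref{theo_main} follow from Remark~\ref{remark_det} for determinants, and from Lemma~\ref{lemma_not2} and Corollary~\ref{cor_md} for traces. Lemmas~\ref{lemma_ex2} and~\ref{lemma_ex_not2} in Section~\ref{section_examples} give the two sharpness statements.

\section{Matrix invariants and related results}\label{section_known}

For a quiver with one vertex and $d\geq3$ loops, $I(\Q)$ is the algebra of invariants of $d$ matrices under simultaneous conjugation. Minimal generating systems are due to Sibirskii~\cite{Sibirskii} in characteristic zero, to Procesi~\cite{Procesi} in odd characteristic, and to Domokos, Kuzmin and Zubkov~\cite{DKZ} in characteristic two. They show that $D(\Q)=3$ in the first two cases and $D(\Q)=d$ in the last.

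In~\cite{LopatinII} Lopatin refined Theorem~\ref{theo_main} by determining $D(n,d,m)$ in characteristic two up to an error of at most $m$. That paper builds on both parts of~\cite{LopatinI} described above, and we do not reprove its finer estimate. Minimal generating systems for semi-invariants in dimension two were found by Lopatin~\cite{LopatinSemi}; see also Domokos~\cite{Domokos} for tuples of matrices. For arbitrary dimension vectors and any characteristic, polynomial degree bounds were obtained by Derksen and Makam~\cite{DM}.

\section{Relations modulo decomposable invariants}\label{section_relations}

The following relations are well known; compare \cite[Section~4]{LopatinI}.

\begin{lemma}\label{lemma_relations}
Let $a_1,a_2,\ldots$ be paths closed at the same vertex.
\begin{enumerate}
\item[(a)] $\tr(a_{\sigma(1)}\cdots a_{\sigma(k)})\equiv\pm\tr(a_1\cdots a_k)$ for every permutation $\sigma$ of $1,\ldots,k$.
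\item[(b)] $\tr(a_1^2a_2)\equiv0$. If $\Char(K)=2$, then also $\tr(a_1^2)\equiv0$.
\item[(c)] If $\Char(K)\neq2$, then $\tr(a_1a_2a_3a_4)\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cayley--Hamilton identity $A^2=\tr(A)A-\det(A)E$ gives
$$\tr(A^2B)=\tr(A)\tr(AB)-\det(A)\tr(B),\qquad \tr(A^2)=\tr(A)^2-2\det(A),$$
and (b) follows. Its linearization is
$$AB+BA=\tr(A)B+\tr(B)A+\bigl(\tr(AB)-\tr(A)\tr(B)\bigr)E.$$
Multiplying by a third matrix and taking traces, we get
\begin{equation}\label{eq_swap}
\tr(a_1a_2a_3)\equiv-\tr(a_2a_1a_3).
\end{equation}
Together with rotation, this shows that for $k\geq3$ an exchange of two adjacent factors changes the sign of $\tr(a_1\cdots a_k)$ modulo decomposables. For $k\leq2$ every permutation is a rotation. This proves~(a).

Finally, $\tr(a_1a_2a_3a_4)\equiv\tr(a_3a_1a_2a_4)$ by two adjacent exchanges, while \eqref{eq_swap} for the three paths $a_1a_2$, $a_3$, $a_4$ gives the opposite sign. This proves~(c).
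\end{proof}

\begin{remark}\label{remark_det}
A non-primitive closed path $a$ has a rotation $bc$ with $b$ and $c$ closed, and then $\det(a)=\det(b)\det(c)\equiv0$. Hence for $\Q\in\Q(n,d,m)$ with $d\geq2$ an indecomposable determinant has degree at most $2m\leq\min\{md,3n\}$.
\end{remark}

\section{Upper bounds}\label{section_upper}

In this section $h$ is a closed path in a quiver $\Q\in\Q(n,d,m)$. The first lemma and its proof are those of \cite[Lemma~6.1]{LopatinI}.

\begin{lemma}\label{lemma_not2}
If $\Char(K)\neq2$ and $\tr(h)\not\equiv0$, then $\deg(h)\leq3n$.
\end{lemma}

\begin{proof}
A closed path of degree greater than $3n$ leaves some vertex at least four times. One of its rotations is then a product of four paths closed at this vertex, and Lemma~\ref{lemma_relations}(c) applies.
\end{proof}

\begin{lemma}\label{lemma_key}
Let $\Char(K)=2$. Suppose that the arrows $c_1,\ldots,c_s$ form a primitive closed path $c=c_1\cdots c_s$ with
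$$\deg_{c_1}(h)\geq2\quad\text{and}\quad \deg_{c_i}(h)\geq3\ \text{ for }\ 2\leq i\leq s.$$
Then $\tr(h)\equiv0$.
\end{lemma}

\begin{proof}
We may rotate $h$, and we may permute its factors when it is written as a product of closed paths. These moves preserve $\mdeg(h)$ and, by Lemma~\ref{lemma_relations}(a), the class of $\tr(h)$. We show by induction on $i\leq s$ that they bring $h$ to the form
\begin{equation}\label{eq_form}
fp\,gp,\qquad p=c_1\cdots c_i,
\end{equation}
where the paths $f,g$ may be empty. For $i=1$ a rotation is enough.

Suppose $h$ has the form~\eqref{eq_form} with $i<s$. Put $e=c_{i+1}$ and $v=e''$, so that $h$ is closed at $v$. Cut $h$ at every visit to $v$. This gives {\it pieces} closed at $v$, which we distinguish by their positions in $h$. Since $c$ is primitive, $p$ meets $v$ only at its end. Hence two different pieces $x,y$ end with $p$. Every occurrence of $e$ begins a piece, so at least three pieces begin with $e$. Choose one of them, $z$, different from $x$ and $y$.
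\begin{itemize}
\item If one of $x,y$ begins with $e$, say $y$, reorder the pieces to start with $xyz$.
\item Otherwise some piece $w$ different from $x,y,z$ begins with $e$. Reorder the pieces to start with $xzyw$.
\end{itemize}
In both cases each of $x,y$ is followed by $e$, so the new path contains $pe$ twice. The two occurrences do not overlap, because the arrows of $pe$ are distinct. A rotation now gives~\eqref{eq_form} for $i+1$.

For $i=s$ we reach $fc\,gc$, where each of $f,g$ is empty or closed at the same vertex as $c$. By Lemma~\ref{lemma_relations}(a),(b) we have $\tr(h)\equiv\tr(c^2fg)\equiv0$.
\end{proof}

\begin{cor}\label{cor_md}
If $\Char(K)=2$ and $\tr(h)\not\equiv0$, then $\deg(h)\leq md$.
\end{cor}

\begin{proof}
We use the usual decomposition of a flow into cycles. A {\it circulation} is a vector $\de=(\de_a)$ of non-negative integers, indexed by the arrows, such that $\sum_{a'=v}\de_a=\sum_{a''=v}\de_a$ for every vertex $v$. The multidegree of a closed path is a circulation. Put $|\de|=\sum_a\de_a$ and $\supp\de=\{a\mid\de_a>0\}$. It suffices to prove that
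$$|\de|\leq m\cdot\#\supp\de$$
for every circulation $\de$ with $\de_a\leq\deg_a(h)$ for all $a$, and then to take $\de=\mdeg(h)$.

We argue by induction on $|\de|$, the case $\de=0$ being trivial. If $\de\neq0$, follow arrows of $\supp\de$ until a vertex repeats. This gives a primitive closed path $c$ in $\supp\de$. Let $k$ be the least value of $\de$ on the arrows of $c$, and let $r\geq1$ be the number of arrows of $c$ at which it is attained.

We claim that $k\leq r$. Otherwise either $k\geq3$, or $k=2$ and $r=1$. In both cases Lemma~\ref{lemma_key} applies to a rotation of $c$ and gives $\tr(h)\equiv0$, a contradiction.

The support of the circulation $\de-k\mdeg(c)$ has $r$ fewer arrows than $\supp\de$. By the induction hypothesis,
\[|\de|\leq k\deg(c)+m(\#\supp\de-r)\leq m\cdot\#\supp\de.\qedhere\]
\end{proof}

\section{Examples}\label{section_examples}

A {\it splitting} of a closed path $h$ is a product of at least two generators that has degree $\deg_a(h)$ in the entries of $X_a$ for every arrow $a$. By Theorem~\ref{theo_Donkin}, the ideal $(I(\Q)^+)^2$ is spanned by products of at least two generators, and each such product is homogeneous in every $X_a$. So if $\tr(h)$ is decomposable, then it is a linear combination of splittings of $h$.

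We say that a substitution of matrices over $K$ for the $X_a$ {\it detects} $h$ if it sends every splitting of $h$ to zero and $\tr(h)$ to a non-zero value. In this case $\tr(h)\not\equiv0$. Only the arrows of $h$ occur in its splittings, so $h$ remains detected when arrows are added to the quiver.

For $n=m=1$ the next lemma is contained in~\cite{DKZ}. Its proof uses the equality $\tr(E)=0$, a familiar device in the modular theory of matrix invariants.

\begin{lemma}\label{lemma_ex2}
If $\Char(K)=2$ and $d\geq2n-m$, then $D(n,d,m)\geq md-m(2n-m-1)$.
\end{lemma}

\begin{proof}
Put $t=d-(2n-m-1)\geq1$. Let $\Q$ have the vertices $v_1,\ldots,v_n$ and the arrows
$$a_1,\ldots,a_t\colon v_m\to v_1,\qquad b_i\colon v_i\to v_{i+1}\ \ (1\leq i<m),\qquad v_1\rightleftarrows v_j\ \ (m<j\leq n).$$
There are $t+(m-1)+2(n-m)=d$ arrows, and $\Q\in\Q(n,d,m)$ by~\eqref{eq_nm}. Let $b=b_1\cdots b_{m-1}$, which is empty for $m=1$. The closed path $h=a_1b\,a_2b\cdots a_tb$ has degree $mt$, so it is enough to detect it.

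Substitute $\diag(1,0)$ for $X_{a_1}$ and $E$ for the matrices of all other arrows. Then $\tr(h)=1$. Every closed path made of arrows of $h$ contains some $a_i$, and $\deg_{a_i}(h)=1$. Hence all factors of a splitting of $h$ are traces. Only one of them involves $a_1$, and any other takes the value $\tr(E)=0$.
\end{proof}

\begin{lemma}\label{lemma_ex_not2}
If $\Char(K)\neq2$ and $d\geq3n$, then $D(n,d,m)\geq3n$.
\end{lemma}

\begin{proof}
We use the Pauli matrices
$$U=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
They satisfy $U^2=V^2=E$, $UV=-VU$ and $\tr(U)=\tr(V)=\tr(UV)=0$. Call a strongly connected quiver {\it good} if some closed path that contains each arrow exactly once is detected by some substitution. A splitting of such a path is a product of traces of at least two closed paths that together contain each arrow exactly once.

\smallskip
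\textbf{1.} The quiver with one vertex and three loops $a_1,a_2,a_3$ is good. Indeed, assign $U$, $V$, $UV$ to the loops, in this order. Then $\tr(a_1a_2a_3)=\tr(UV\cdot V\cdot U)=2\neq0$, and every splitting has a factor $\tr(a_i)=0$.

\smallskip
\textbf{2.} To {\it subdivide} an arrow $a$, add a new vertex $w$ with two loops $p,q$, and replace $a$ by two arrows $x\colon a''\to w$ and $y\colon w\to a'$. We claim that a good quiver stays good.

Take a closed path $h$ and a substitution showing that the old quiver is good, and let $A$ be the matrix assigned to $a$. Keep the other matrices and put
$$X_x=A,\qquad X_p=U,\qquad X_q=V,\qquad X_y=UV.$$
Then $X_{xpqy}=A$ and $X_{xqpy}=-A$. Replacing $a$ by $xpqy$ in $h$, we obtain a closed path $\tilde h$ that contains each arrow of the new quiver once and has the same non-zero trace as $h$.

Consider a splitting of $\tilde h$. If one of its factors is $\tr(p)$, $\tr(q)$ or $\tr(pq)$, it vanishes. Otherwise the closed paths containing $p$ and $q$ enter $w$ along $x$ and leave along $y$. So they are one and the same path, and after rotation it contains $xpqy$ or $xqpy$. Replacing this subpath by $a$ gives a splitting of $h$ with the same value up to sign, and this value is zero. Thus $\tilde h$ is detected.

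\smallskip
\textbf{3.} A subdivision adds one vertex and three arrows. Up to rotation, the primitive closed paths of the new quiver are $p$, $q$, and the old ones with $a$ replaced by $xy$. Start from the quiver of step~1. By $m-1$ subdivisions turn the loop $a_1$ into a primitive closed path of degree $m$. Then subdivide a loop $n-m$ times in succession. A loop is always available, and each of these steps creates primitive closed paths of degree at most $2$ and leaves the others unchanged. By~\eqref{eq_nm} the result is a good quiver $\QG\in\Q(n,3n,m)$. Adding $d-3n$ loops to $\QG$ gives a quiver in $\Q(n,d,m)$ with an indecomposable trace of degree $3n$.
\end{proof}

In characteristic two we have shown that $md-m(2n-m-1)\leq D(n,d,m)\leq md$ for $d\geq\max\{2,2n-m\}$. In every other characteristic $D(n,d,m)=3n$ for $d\geq3n$. This completes the proof of Theorem~\ref{theo_main}.

\begin{thebibliography}{99}

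\bibitem{DM} Derksen, H., Makam, V. (2017). Generating invariant rings of quivers in arbitrary characteristic. {\it J. Algebra} 489:435--445.

\bibitem{Domokos} Domokos, M. (2019). Characteristic free description of semi-invariants of $2\times2$ matrices. arXiv:1902.08014.

\bibitem{DKZ} Domokos, M., Kuzmin, S.G., Zubkov, A.N. (2002). Rings of matrix invariants in positive characteristic. {\it J. Pure Appl. Algebra} 176:61--80.

\bibitem{Donkin} Donkin, S. (1994). Polynomial invariants of representations of quivers. {\it Comment. Math. Helv.} 69:137--141.

\bibitem{LP} Le Bruyn, L., Procesi, C. (1990). Semisimple representations of quivers. {\it Trans. Amer. Math. Soc.} 317:585--598.

\bibitem{LopatinI} Lopatin, A.A. (2007). Indecomposable invariants of quivers for dimension $(2,\ldots,2)$ and maximal paths. arXiv:0704.2411.

\bibitem{LopatinII} Lopatin, A.A. (2010). Indecomposable invariants of quivers for dimension $(2,\ldots,2)$ and maximal paths, II. {\it Sib. \`Elektron. Mat. Izv.} 7:350--371. arXiv:1004.4578.

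\bibitem{LopatinSemi} Lopatin, A.A. (2010). Minimal generating set for semi-invariants of quivers of dimension two. arXiv:1004.3083.

\bibitem{Procesi} Procesi, C. (1984). Computing with $2\times2$ matrices. {\it J. Algebra} 87:342--359.

\bibitem{Sibirskii} Sibirskii, K.S. (1968). Algebraic invariants of a system of matrices. {\it Sibirsk. Mat. Zh.} 9(1):152--164 (Russian).

\bibitem{Zubkov} Zubkov, A.N. (2001). The Razmyslov--Procesi theorem for quiver representations. {\it Fundam. Prikl. Mat.} 7(2):387--421 (Russian).

\end{thebibliography}
\end{document}
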